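\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{Refining a canonical tree of tangles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Albrechtsen proved that every submodular separation system has a canonical tree of tangles which can be refined until each node either houses a tangle or certifies that it cannot house one. This extends a theorem of Erde for graphs, and it contains both the tree-of-tangles theorem and tangle-tree duality.

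We give a short, self-contained proof. Its main ingredient is an explicit formula for the separations of a canonical tree of tangles, from which their nestedness and the property needed for the refinement follow together.
\end{abstract}

\section{Introduction}

The theory of tangles, begun by Robertson and Seymour \cite{RS}, rests on two theorems. The \emph{tree-of-tangles theorem} separates the tangles of a graph from each other by nested separations. The \emph{tangle-tree duality theorem} uses nested separations to certify that a graph has no tangle of a given order. Erde \cite{Erde} showed that one nested set can do both jobs: a suitable canonical tree of tangles can be refined so that every node without a tangle carries such a certificate.

Both theorems hold in Diestel's abstract separation systems \cite{ASS} as soon as these are submodular \cite{DEW,DO}, and Elbracht and Kneip \cite{EK} made the tree of tangles canonical in this setting. Albrechtsen then obtained the abstract form of Erde's result:

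\begin{mainresult}[\cite{Alb}]\label{thm:main}
For every friendly set $\cF$ of stars in a submodular separation system $S$ there are nested sets $\tilde N\subseteq N\subseteq S$ with the following properties:
\begin{itemize}
\item $\tilde N$ distinguishes the $\cF$-tangles of $S$ and is canonical. In particular, if $\cF$ is invariant under the automorphisms of $S$, then so is $\tilde N$.
\item Each node of $N$ is a star in $\cF$ or is home to an $\cF$-tangle.
\end{itemize}
\end{mainresult}

\noindent The terms are defined in Section~\ref{sec:def}. As in the proof in \cite{Alb}, the set $N$ arises as the set of edge labels of an $S$-tree, and its nodes are the stars of that tree. Section~\ref{sec:nodes} compares this with the description of nodes by consistent orientations.
\medskip

The proof in \cite{Alb} has two parts. The first derives from tangle-tree duality that a node can be refined if the inverses of its separations are `closely related' to tangles. The second, which takes most of the work, verifies this condition for the tree of Elbracht and Kneip. That tree is built in rounds, each inside the subsystem of those separations that are nested with everything chosen before. So one has to show that these subsystems remain submodular and still distinguish the remaining tangles \cite{EK}. One then has to recover close relatedness in $S$ from maximality in a subsystem, and to find out where each tangle lives. This takes six further statements \cite[Section~4]{Alb}.

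In this paper we replace the second part, including its input from \cite{EK}, by a construction that never passes to a subsystem. We assign to each tangle $P$, with at most one exception, a set $M_P$ of maximal elements of $P$. We write $Q\preceq P$ if $Q$ can be reached from $P$ by repeatedly passing from a tangle $R$ to a tangle that meets $M_R$, and we put
\[
s_P:=\bigwedge_{Q\preceq P}\ \bigwedge_{m\in M_Q} m .
\]
One short lemma, Lemma~\ref{lem:key}, shows that the $s_P$ are nested, distinguish the tangles and are closely related to them. The tree is simply the order $\preceq$ with a root added.

For the first part we streamline the known argument and include the few lines needed for duality, so that our proof of Theorem~\ref{thm:main} quotes no other result. This part also yields the second theorem of \cite{Alb}:

\begin{mainresult}[\cite{Alb}]\label{thm:good}
Let $\cF$ be a friendly set of stars in a submodular separation system $S$. Every nested set $\tilde N\subseteq S$ of good separations that distinguishes the $\cF$-tangles is contained in a nested set $N\subseteq S$ each of whose nodes is a star in $\cF$ or is home to an $\cF$-tangle.
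\end{mainresult}

Several ideas below are borrowed. Removing tangles in rounds and taking infima of their maximal exclusive separations comes from \cite{EK}, as does Lemma~\ref{lem:exclusive}. Close relatedness, and the observation that it survives suitable infima, come from \cite{Alb}. In Section~\ref{sec:refine}, shifting is due to Diestel and Oum \cite{DO}, Lemma~\ref{lem:separable} is \cite[Lemma~13]{DEW}, the proof of duality follows Mazoit \cite{Maz} and \cite{DO}, and moving leaves into place by shifting is Erde's method \cite{Erde}. What is new is the order $\preceq$, the formula for $s_P$ and their analysis. Other approaches that link the two classical theorems can be found in \cite{EKT} and, for systems with an order function, in \cite{BD}.

\section{Separation systems, tangles and trees}\label{sec:def}

We use the notions of \cite{Alb}, but work with oriented separations only. A set of unoriented separations is identified with the set of all their orientations.

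\subsection{Separation systems}

A \emph{separation system} is a finite poset $S$ with an order-reversing involution $s\mapsto s^*$. An \emph{isomorphism} of separation systems is an order isomorphism commuting with~$^*$. Separations $r,s$ are \emph{nested} if $r$ or $r^*$ is comparable with $s$, and a set is \emph{nested} if any two of its elements are. A separation $s$ is \emph{small} if $s\le s^*$, \emph{degenerate} if $s=s^*$, and \emph{trivial} if $s<r$ and $s<r^*$ for some $r$. A \emph{star} is a set of non-degenerate separations in which $r\le s^*$ for all distinct $r,s$.

Throughout, $S$ is \emph{submodular}: it lies in a lattice $U$ with an order-reversing involution, which induces the order and involution of $S$, and for all $r,s\in S$ at least one of $r\vee s$ and $r\wedge s$ lies in $S$. Joins and meets are taken in $U$, where $(r\vee s)^*=r^*\wedge s^*$. We assume that $S$ has no degenerate elements; this is implied by (F1) below.

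\subsection{Profiles and tangles}

An \emph{orientation} of $S$ is a subset containing exactly one element of each pair $\{s,s^*\}$. It is \emph{consistent} if it does not contain both $r^*$ and $s$ when $r<s$ and $r\ne s^*$. It is \emph{regular} if it contains no inverse of a small separation. Thus an orientation is consistent and regular if and only if it is down-closed in $S$. A set $N\subseteq S$ \emph{distinguishes} a set of orientations if any two of them differ on $N$.

A \emph{profile} is a consistent orientation that includes no set of the form $\{r,s,(r\vee s)^*\}$. For a regular profile $P$ and $r,s\in S$ we therefore have
\begin{equation}\label{eq:profile}
\begin{aligned}
r\vee s\in P&\iff r\in P\text{ and }s\in P, &&\text{provided that } r\vee s\in S;\\
r\wedge s\in P&\iff r\in P\text{ or }s\in P, &&\text{provided that } r\wedge s\in S.
\end{aligned}
\end{equation}
A separation $s\in P$ is \emph{closely related} to $P$ if $s\wedge x\in S$ for all $x\in P$. A nested set constructed from $S$ and a set of profiles is \emph{canonical} if its construction commutes with isomorphisms of separation systems.

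Given a set $\cF$ of stars, an \emph{$\cF$-tangle} is a consistent orientation with no subset in $\cF$. A separation $s$ is \emph{good} if each of $s$ and $s^*$ is closely related to some $\cF$-tangle. We say that $s\in S$ \emph{emulates} $r\in S$ if $s\ge r$ and $s\vee y\in S$ for all $y\in S$ with $y\ge r$. The set $\cF$ is \emph{friendly} if the following hold.
\begin{itemize}
\item[(F1)] $\{s^*\}\in\cF$ for every small $s\in S$.
\item[(F2)] If $r$ is not small, $s$ emulates $r$, and $r\le y\in\tau\in\cF$ with $r^*\notin\tau$, then
\[
\{y\vee s\}\cup\{z\wedge s^*: z\in\tau\smallsetminus\{y\}\}\in\cF .
\]
\item[(F3)] Every $\cF$-tangle is a profile.
\end{itemize}
Condition (F2) is closure under shifting, restricted to non-small $r$. So every set that is friendly in the sense of \cite{Alb} is friendly here. By (F1), all $\cF$-tangles are regular, and hence down-closed.

\subsection{$S$-trees}

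An \emph{$S$-tree} is a finite tree $T$ whose directed edges carry labels $\alpha(u,v)\in S$ with $\alpha(v,u)=\alpha(u,v)^*$. For a node $t$ put $\sigma_t:=\{\alpha(u,t):ut\in E(T)\}$. The $S$-tree is \emph{over} $\cG$ if $\sigma_t\in\cG$ for all $t$. The \emph{leaf separation} of a leaf $\ell$ is the label $r$ of the edge leaving $\ell$, so that $\sigma_\ell=\{r^*\}$. An orientation $O$ of $S$ \emph{lives at} $t$, and $t$ and $\sigma_t$ are \emph{home to} $O$, if $\sigma_t\subseteq O$. Every orientation lives at some node, since every way of directing the edges of $T$ has a sink.

An $S$-tree is \emph{irredundant} if the edges entering any one node have distinct labels, and \emph{tight} if no $\sigma_t$ contains a separation together with its inverse. In an irredundant $S$-tree over stars we have $\alpha(u,t)\le\alpha(t,v)$ for every path $utv$, so labels weakly increase along every path. The set $N$ of all labels is then nested, and we call the stars $\sigma_t$ its \emph{nodes}.

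\begin{lemma}\label{lem:prune}
An $S$-tree over $\cG$ with as few nodes as possible is irredundant and tight.
\end{lemma}

\begin{proof}
Let $u\ne v$ be neighbours of $t$, lying in the components $T_u$ and $T_v$ of $T-t$. If $\alpha(u,t)=\alpha(v,t)$, delete $T_v$. If $\alpha(u,t)=\alpha(t,v)$, keep only $T_u$ and $T_v$, and join $u$ to $v$ by an edge with this label. In both cases the tree gets smaller and each remaining node $w$ keeps its set $\sigma_w$.
\end{proof}

\section{Refining nodes without tangles}\label{sec:refine}

Fix a friendly set $\cF$ of stars; `tangle' will mean `$\cF$-tangle'. For $L\subseteq S$, an \emph{$L$-tree} is an $S$-tree over $\cF\cup\{\{x^*\}:x\in L\}$. We aim to find a $\sigma$-tree for every suitable star $\sigma$ that is not home to a tangle. We begin with two standard facts about emulation.

\begin{lemma}\label{lem:shift}
Let $(T,\alpha)$ be a tight irredundant $L$-tree, let $\ell$ be a leaf whose leaf separation $r$ is not small, and let $s$ emulate $r$. Then $T$ can be relabelled to an $S$-tree in which $\ell$ has leaf separation $s$, and every other node either has its star in $\cF$ or is a leaf with leaf separation $x\wedge s^*$ for some $x\in L$ with $x\le r^*$.
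\end{lemma}

\begin{proof}
Each edge directed away from $\ell$ has a label $y\ge r$. Replace it by $y\vee s\in S$, and relabel the reverse edge accordingly. Let $t\ne\ell$, and let $y\in\sigma_t$ label the edge that enters $t$ from the direction of $\ell$. The new star at $t$ is $\{y\vee s\}\cup\{z\wedge s^*:z\in\sigma_t\smallsetminus\{y\}\}$.

We have $r^*\notin\sigma_t$. Indeed, $y\ne r^*$ since $r$ is not small, and if another element of $\sigma_t$ were equal to $r^*$, then $r\le y\le r$, contrary to tightness. So if $\sigma_t\in\cF$, the new star is in $\cF$ by (F2). Otherwise $t$ is a leaf with $x:=y^*\in L$. Then $x\le r^*$, and the new leaf separation is $x\wedge s^*$.
\end{proof}

\begin{lemma}\label{lem:separable}
If $r_1\le r_2^*$ in $S$, then some $s\in S$ emulates $r_1$ while $s^*$ emulates $r_2$.
\end{lemma}

\begin{proof}
Choose $s\le r_2^*$ maximal among the separations that emulate $r_1$; one such is $r_1$ itself. If $s^*$ does not emulate $r_2$, there is a minimal $y\in S$ with $y\le r_2^*$ and $s\wedge y\notin S$. Then $s\vee y\in S$ and $s<s\vee y\le r_2^*$. By the choice of $s$, some $x\in S$ with $x\ge r_1$ satisfies $s\vee y\vee x\notin S$. As $s\vee x\in S$, submodularity gives $y':=(s\vee x)\wedge y\in S$. Since $s\wedge y'=s\wedge y$, the minimality of $y$ forces $y'=y$. But then $s\vee y\vee x=s\vee x\in S$, a contradiction.
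\end{proof}

These give tangle-tree duality in the form we need.

\begin{lemma}\label{lem:duality}
If $L\subseteq S$ is down-closed and no tangle includes $L$, then there is an $L$-tree.
\end{lemma}

\begin{proof}
Let $L$ be a maximal counterexample. The small separations form a down-closed set, so by (F1) they all lie in $L$. The set $L$ includes no pair $\{x,x^*\}$, as otherwise a single edge would be an $L$-tree. It includes no $\tau\in\cF$, as otherwise a node joined to $|\tau|$ leaves would be one. Since $L$ is not a tangle, there is thus an $x\in S$ with $x,x^*\notin L$.

Choose $r_1\le x$ and $r_2\le x^*$ minimal in $S\smallsetminus L$; they are not small. For $i=1,2$ the set $L\cup\{r_i\}$ is down-closed, so there is a tight irredundant $(L\cup\{r_i\})$-tree $T_i$. As this is not an $L$-tree, it has a leaf $\ell_i$ with leaf separation $r_i$. By Lemma~\ref{lem:separable} there are $s_1$ and $s_2=s_1^*$ such that $s_i$ emulates $r_i$. Relabel $T_i$ by Lemma~\ref{lem:shift}, so that $\ell_i$ has leaf separation $s_i$. Every other node whose star is not in $\cF$ is now a leaf with leaf separation $y\wedge s_i^*$, where $y\in L\cup\{r_i\}$ and $y\le r_i^*$. Here $y\ne r_i$, because $r_i$ is not small, so $y\wedge s_i^*\in L$. Deleting $\ell_1$ and $\ell_2$ and joining their neighbours by an edge labelled $s_1,s_2$ therefore gives an $L$-tree, a contradiction.
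\end{proof}

Close relatedness lets us pass from the down-closure of a star to the star itself.

\begin{lemma}\label{lem:refine}
Let $\sigma=\{s_1,\dots,s_n\}$ be a star that no tangle includes, and let each $s_i^*$ be closely related to a tangle $P_i$. Then there is an irredundant $\sigma$-tree in which each $s_i$ is the leaf separation of exactly one leaf.
\end{lemma}

\begin{proof}
Put $L_i:=\{s_1,\dots,s_i\}\cup\{x\in S:x\le s_j\text{ for some }j>i\}$. We show by induction that there is an $L_i$-tree for $i=0,\dots,n$. For $i=0$ this is Lemma~\ref{lem:duality}.

Take a tight irredundant $L_{i-1}$-tree. The star of a node at which $P_i$ lives is not in $\cF$. So this node is a leaf, with a leaf separation $r\in L_{i-1}\smallsetminus P_i$, and $r$ is not small. For $j\ne i$ we have $s_j\le s_i^*\in P_i$, so $r\not\le s_j$. Hence $r\le s_i$. Moreover $s_i$ emulates $r$: if $y\ge r$, then $y^*\in P_i$, and so $s_i\vee y=(s_i^*\wedge y^*)^*\in S$.

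Apply Lemma~\ref{lem:shift}, and consider a new leaf separation $x\wedge s_i^*$ with $x\in L_{i-1}$. If $x\le s_i$, it is small, so its leaf has a star in $\cF$. Otherwise $x\in L_i$ and $x\le s_j\le s_i^*$ for some $j\ne i$, so $x\wedge s_i^*=x\in L_i$. We have thus found an $L_i$-tree.

Finally, take an irredundant tree for $L_n=\sigma$. As above, $P_i$ lives at a leaf with leaf separation in $\sigma\smallsetminus P_i=\{s_i\}$. Two such leaves would give $s_i\le s_i^*$, contrary to the regularity of $P_i$.
\end{proof}

\begin{theorem}\label{thm:refine}
Let $\tilde N$ be the set of labels of an irredundant $S$-tree over stars. Suppose that, for each node $t$ that is not home to a tangle, the inverse of every element of $\sigma_t$ is closely related to some tangle. Then $\tilde N$ is contained in the set $N$ of labels of an irredundant $S$-tree each of whose stars is in $\cF$ or is home to a tangle.
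\end{theorem}

\begin{proof}
Treat these nodes $t$ one at a time. Delete $t$, add the $\sigma_t$-tree from Lemma~\ref{lem:refine}, and identify each former neighbour $u$ of $t$ with the leaf whose leaf separation is $\alpha(u,t)$. No label is lost, the tree stays irredundant, the other old nodes keep their stars, and all new nodes have their stars in $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Good separations are not small, as their inverses lie in tangles. Every nested set without small elements that is closed under $^*$ is the set of labels of an irredundant $S$-tree over stars \cite[Theorem~6.9]{TreeSets}. Now apply Theorem~\ref{thm:refine}.
\end{proof}

\section{A formula for a canonical tree of tangles}\label{sec:canonical}

Let $\cP$ be any set of regular profiles of $S$. Call $P\in\cQ\subseteq\cP$ \emph{isolated in $\cQ$} if some element of $P$ lies in no other profile in $\cQ$.

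\begin{lemma}\label{lem:exclusive}
If $|\cQ|\ge2$, then at least two profiles are isolated in $\cQ$.
\end{lemma}

\begin{proof}
This is clear for $|\cQ|=2$. For larger $\cQ$ it suffices to find, for each $R\in\cQ$, an isolated profile other than $R$. By induction, two profiles $P,Q$ are isolated in $\cQ\smallsetminus\{R\}$, witnessed by $p\in P$ and $q\in Q$. We are done unless $p,q\in R$. In that case, submodularity puts one of $p\vee q^*$ and $(p\wedge q^*)^*=p^*\vee q$ in $S$, say the first. By \eqref{eq:profile}, the only profile in $\cQ$ containing it is $P$.
\end{proof}

\begin{construction}\label{constr}
Put $\cP_1:=\cP$. While $|\cP_i|\ge2$, give \emph{rank} $i$ to all profiles isolated in $\cP_i$, and delete them to obtain $\cP_{i+1}$. By Lemma~\ref{lem:exclusive}, the set $\cP'$ of profiles that receive a rank misses at most one element of $\cP$.

For $P$ of rank $i$, let $M_P$ be the set of those maximal elements of $P$ that lie in no other profile in $\cP_i$. It is non-empty: since profiles are down-closed, it contains every maximal element of $P$ above a separation witnessing that $P$ is isolated.

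Write $P\to Q$ if $Q\in\cP\smallsetminus\{P\}$ meets $M_P$. Then $Q$ has a rank, which is smaller than that of $P$. Write $Q\preceq P$ if $Q$ can be reached from $P\in\cP'$ along zero or more arrows. This is a partial order on $\cP'$. Finally, put
\[
s_P:=\bigwedge_{Q\preceq P}\ \bigwedge_{m\in M_Q}m
\qquad\text{and}\qquad
\tilde N(S,\cP):=\{s_P,\,s_P^*:P\in\cP'\}.
\]
\end{construction}

Maximality will be used only through the following observation. If $m$ is a maximal element of a profile $Q\in\cP$ and $x\in Q$, then
\begin{equation}\label{eq:max}
x\le m\ \text{ whenever }\ x\vee m\in S,\qquad\text{and in any case }\ x\wedge m\in S.
\end{equation}
Indeed, if $x\vee m\in S$, then $x\vee m\in Q$, so $x\vee m=m$ and $x\wedge m=x$. If not, then $x\wedge m\in S$ by submodularity.

\begin{lemma}\label{lem:key}
For every $P\in\cP'$ the following hold.
\begin{itemize}
\item[(i)] $s_P$ lies in $S$ and is closely related to $P$.
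\item[(ii)] A profile $Q\in\cP$ contains $s_P$ if and only if $Q\preceq P$.
\item[(iii)] Let $Q\in\cP'$. If $Q\preceq P$, then $s_P\le s_Q$. If $P$ and $Q$ are incomparable, then $s_Q^*\le s_P$.
\end{itemize}
\end{lemma}

\begin{proof}
List the separations whose meet is $s_P$ as $m_1,\dots,m_k$, with $m_j\in M_{Q_j}$ and $Q_j\preceq P$, so that the rank of $Q_j$ never increases. Then $m_1\in M_P$, and by the definition of $\preceq$,
\begin{equation}\label{eq:list}
\text{for each $j$, either $Q_j=P$ or $Q_j$ contains some $m_i$ with $i<j$.}
\end{equation}

(i) Given $x\in P$, put $x_0:=x$ and $x_j:=x_{j-1}\wedge m_j$. If $x_{j-1}\in S$, then $x_{j-1}\in Q_j$ by \eqref{eq:list}, since $Q_j$ is down-closed. Hence $x_j\in S$ by \eqref{eq:max}. So all the $x_j$ lie in $S$, including $x_k=x\wedge s_P$. Taking $x=m_1$ shows that $s_P\in S$, and $s_P\in P$ as $s_P\le m_1$.

(ii) Apply \eqref{eq:profile} to the successive meets $x_j$ for $x=m_1$. It shows that $Q$ contains $s_P$ if and only if it contains some $m_j$. If $m_j\in Q$, then $Q\preceq Q_j\preceq P$. Conversely, if $Q\preceq P$, then the elements of $M_Q\subseteq Q$ are among the $m_j$.

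(iii) The first assertion is immediate from the formula. For the second we show by induction on $j$ that $s_Q^*\le m_j$. By (ii) we have $s_Q^*\in P$, so \eqref{eq:list} and the induction hypothesis give $s_Q^*\in Q_j$. Also by (ii) we have $s_P\notin Q$, and hence $m_j^*\in Q$. Since $s_Q$ is closely related to $Q$ by (i), it follows that $s_Q^*\vee m_j=(s_Q\wedge m_j^*)^*\in S$. Now \eqref{eq:max} yields $s_Q^*\le m_j$.
\end{proof}

\begin{theorem}\label{thm:canonical}
The set $\tilde N(S,\cP)$ is canonical and distinguishes $\cP$. It is the set of labels of an irredundant $S$-tree over stars with node set $\cP'\cup\{o\}$, in which each $P\in\cP'$ lives at the node $P$, and $\sigma_o\subseteq\{s_P^*:P\in\cP'\}$.
\end{theorem}

\begin{proof}
The ranks, the sets $M_P$ and the order $\preceq$ are defined in terms of $\cP$ and the poset $S$ alone. So is $s_P$: as it lies in $S$, it is the greatest lower bound of $\bigcup_{Q\preceq P}M_Q$ in the poset $S$. Hence the construction commutes with all isomorphisms of separation systems.

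Any two profiles in $\cP$ can be named $P$ and $Q$ so that $P\in\cP'$ and $Q\not\preceq P$. By Lemma~\ref{lem:key}(ii), $s_P$ distinguishes them.

The profiles above any $P\in\cP'$ form a chain. For if $Q,R\succeq P$ were incomparable, then $P$ would contain $s_Q$ and $s_R$, and hence also $s_Q^*\le s_R$. So we obtain a tree with root $o$ by taking as the parent of $P$ the least profile strictly above $P$, or $o$ if there is none. Label the edge from its parent to $P$ by $s_P$. Then
\[
\sigma_P=\{s_P\}\cup\{s_Q^*:Q\text{ is a child of }P\}
\qquad\text{and}\qquad
\sigma_o=\{s_Q^*:Q\text{ is a child of }o\}.
\]
The children of a node are pairwise incomparable, so these sets are stars by Lemma~\ref{lem:key}(iii). By Lemma~\ref{lem:key}(ii) we have $\sigma_P\subseteq P$, and the $s_Q$ are pairwise distinct. Moreover $s_P\ne s_Q^*$ for every child $Q$ of $P$, since $Q$ contains both $s_P$ and $s_Q$. Thus the tree is irredundant.
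\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cP$ be the set of all $\cF$-tangles, which are regular profiles, and put $\tilde N:=\tilde N(S,\cP)$. In the tree of Theorem~\ref{thm:canonical}, only $o$ can fail to be home to a tangle. The inverses of the elements of $\sigma_o$ are closely related to tangles by Lemma~\ref{lem:key}(i). So Theorem~\ref{thm:refine} provides $N$. An automorphism of $S$ that fixes $\cF$ also fixes $\cP$, and hence $\tilde N$.
\end{proof}

\section{A remark on nodes}\label{sec:nodes}

For a nested set $N$ without trivial elements, nodes are defined in \cite{Alb} without reference to a tree, as the sets $\max O$ of maximal elements of the consistent orientations $O$ of $N$. Trivial labels can occur in the $S$-trees supplied by duality, both there and here. They account for the only way in which $\max O$ can differ from a node in our sense.

\begin{proposition}\label{prop:nodes}
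Let $N$ be the set of labels of an irredundant $S$-tree over stars, and let $O$ be a consistent orientation of $N$. Then $\max O=\max\sigma_t$ for some node $t$, and all elements of $\sigma_t\smallsetminus\max\sigma_t$ are trivial in $N$.
\end{proposition}

\begin{proof}
Choose $t$ with $\sigma_t\subseteq O$, and let $y\in O$. As labels increase along paths, some $x\in\sigma_t$ satisfies $y\le x$ or $y^*\le x$. In the second case $y=x$ by consistency. Hence $\max O=\max\sigma_t$. If $x<x'$ in $\sigma_t$, then also $x\le x'^*$, and this inequality is strict since $x,x'\in O$. So $x$ is trivial.
\end{proof}

Thus Theorems~\ref{thm:main} and~\ref{thm:good} hold verbatim for the sets $\max O$ whenever $N$ has no trivial elements, and whenever $\max\tau\in\cF$ for all $\tau\in\cF$. In general, each set $\max O$ is home to a tangle or is a star from $\cF$ with some trivial separations deleted. No choice of $N$ can avoid this deletion:

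\begin{example}
Let $S=U=\{0,a,a^*,1\}$, where $0=1^*$ is the least element and $a,a^*$ are incomparable. The set $\cF=\{\{1\},\{0,a\},\{0,a^*\},\{0,1\}\}$ is friendly and invariant under automorphisms, and there is no $\cF$-tangle. Every nested set has a consistent orientation $O$ that avoids $1$. Then $\max O$ is one of $\emptyset$, $\{0\}$, $\{a\}$ and $\{a^*\}$, none of which lies in $\cF$. On the other hand, the path with consecutive labels $0,a,1$ is an $S$-tree over $\cF$.
\end{example}

\end{document}
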